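# Algebraically coisotropic submanifolds: the answer to a question of Amerik and Campana

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amerik and Campana asked whether a non-uniruled algebraically coisotropic submanifold of a projective symplectic manifold is, up to finite étale cover, the product of a Lagrangian submanifold and a symplectic manifold. We show that this holds if and only if the general characteristic leaves are isomorphic to one another. It always holds when the canonical bundle is semiample. It fails in general in every codimension at least two, even in some irreducible hyperkähler manifolds. The positive results combine the Hwang–Viehweg method with a new Bochner principle along coisotropic submanifolds.

## 1. Introduction

Let $(M,\sigma)$ be a complex projective manifold of dimension $2n$ with a holomorphic symplectic form. Submanifolds are compact, connected and complex. A submanifold $X\subset M$ of codimension $r$ is *coisotropic* if the $\sigma$-orthogonal $\mathcal F$ of $T_X$ is contained in $T_X$. Then $\mathcal F$ is a regular foliation of rank $r$, the *characteristic foliation*. If its leaves are compact, $X$ is *algebraically coisotropic*.

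We say that $(M,X)$ **splits** if there is a finite étale cover $N\times Y\to M$, with $N$ and $Y$ symplectic, such that a component of the preimage of $X$ is $L\times Y$, where $L\subset N$ is Lagrangian and the leaves are the $L\times\{y\}$.

**Question** (Amerik–Campana [AC3, Question 1.4]). Let $X$ be algebraically coisotropic and not uniruled. Does $(M,X)$ split? In particular, if $M$ is irreducible hyperkähler and $X\ne M$, is $X$ Lagrangian?

### Previous results

Hwang and Viehweg [HV] proved that a smooth hypersurface of general type is not algebraically coisotropic when $n\ge2$. Amerik and Campana answered the Question positively in three cases:

- $X$ is a hypersurface [AC1];
- $X$ is of general type [AC3, Corollary 1.9];
- $M$ is an abelian variety [AC3, Theorem 1.11].

For $K_X$ semiample they obtained a partial result: the family of leaves is isotrivial, and $X$ has the same Kodaira dimension as a general leaf ([AC3, Theorem 1.7], building on [AC2]). The splitting was left open in this case, even for irreducible $M$.

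### New results

**Theorem A.** *Both parts of the Question have a negative answer.*

1. *Let $S$ be the K3 cover of an Enriques surface. For every $k\geq1$, the Hilbert scheme $S^{[2k+1]}$ contains a non-Lagrangian algebraically coisotropic submanifold of codimension $2k$ and Kodaira dimension $0$.*
2. *For all $n,r$ with $2\le r\le n-1$, there is a pair $(M,X)$ that does not split, with $\dim M=2n$ and $X$ non-uniruled and algebraically coisotropic of codimension $r$.*

The range in (2) is optimal: the cases $r=0,n$ are trivial, and $r=1$ is [AC1]. The next theorem says exactly when splitting occurs.

**Theorem B.** *Let $X\subset M$ be algebraically coisotropic. The following are equivalent:*

* *(a) $(M,X)$ splits;*
* *(b) $\mathcal F$ has a holomorphic complement in $T_X$.*

*If $X$ is not uniruled, they are also equivalent to:*

* *(c) the general leaves of $\mathcal F$ are isomorphic to one another.*

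**Theorem C.** *Let $X\subset M$ be algebraically coisotropic. Assume that $K_X$ is semiample, or only that the general leaf has semiample canonical bundle. Then $(M,X)$ splits. In particular, if $M$ is irreducible hyperkähler, then $X$ is Lagrangian or $X=M$.*

By abundance in dimension at most three, it suffices that $K_X$ be nef when $r\le3$. For larger $r$, the nef case follows from Theorem C and the abundance conjecture in dimension $r$. A proof of that conjecture has been announced in [O]. None of our theorems depends on it.

The main new tool needs neither projectivity nor compact leaves. In the irreducible case it reads as follows.

**Theorem D.** *Let $M$ be a compact irreducible hyperkähler manifold and $X\subset M$ a coisotropic submanifold that is not Lagrangian. Then for every $a\ge0$ the restriction map*
$$H^0(M,T_M^{\otimes a})\longrightarrow H^0(X,T_M^{\otimes a}|_X)$$
*is bijective. In particular, $T_M|_X$ is simple.*

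### Method

The idea of [HV] is to turn the leaves into a smooth family by Reeb stability. Variation in moduli then produces positivity in the conormal bundle of $\mathcal F$, which the transverse symplectic form forbids.

For leaves of higher dimension, this argument controls only the *birational* variation. Our counterexamples (§2) exploit that gap. For minimal leaves the gap can be closed, and one obtains a holomorphic complement to $\mathcal F$ (§5). The main difficulty is to pass from this structure on $X$ to a decomposition of $M$. This is done in §§3–4.

## 2. Counterexamples

Let $\pi:S\to\bar S$ be the K3 cover of an Enriques surface. Its fixed-point-free involution $\iota$ satisfies $\iota^*\sigma_S=-\sigma_S$. The Hilbert scheme $S^{[2k+1]}$ is irreducible hyperkähler. On the locus of reduced subschemes, its symplectic form $\sigma$ is the sum of the forms $\sigma_S$ at the points [B]. Define the closed subset
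$$X_k=\{\xi\in S^{[2k+1]}:\ \xi\supset\pi^{-1}(\eta)\text{ for some }\eta\in\bar S^{[k]}\}.$$

This construction combines the Lagrangian Enriques surface in $S^{[2]}$ (see [AC3, §4.1]) with Nakajima's incidence correspondence [N]. We use the theorem of Cheah and Tikhomirov [C]: the nested Hilbert scheme $\bar S^{[a,a+1]}$ of pairs $\zeta\subset\zeta'$ of lengths $a$ and $a+1$ is smooth and irreducible of dimension $2a+2$.

**Proof of Theorem A(1).** *Smoothness.* Fix $\xi_0\in X_k$. Choose disjoint small balls $U_i\subset\bar S$ around the points of $\pi(\operatorname{Supp}\xi_0)$. Write $\pi^{-1}(U_i)=U_i^+\sqcup U_i^-$ and identify both sheets with $U_i$. After relabelling, $\xi_0$ has lengths $a_1+1$ and $a_1$ in $U_1^+$ and $U_1^-$, and length $a_i$ in both sheets for $i>1$, where $\sum a_i=k$.

A neighbourhood of $\xi_0$ in $S^{[2k+1]}$ is therefore
$$\big(U_1^{[a_1+1]}\times U_1^{[a_1]}\big)\times\prod_{i>1}\big(U_i^{[a_i]}\times U_i^{[a_i]}\big).$$
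Counting lengths shows that a point $(\xi_i^+,\xi_i^-)_i$ lies in $X_k$ exactly when $\xi_i^-\subset\xi_i^+$ for all $i$. So $X_k$ is locally the product of a nested Hilbert scheme and some diagonals. It is smooth of dimension $2k+2$, and its reduced subschemes are dense.

*Kodaira dimension.* The reduced subschemes in $X_k$ are uniquely of the form $\pi^{-1}(\eta)\sqcup\{y\}$. They form a dense open subset of $\bar S^{[k]}\times S$. Hence $X_k$ is connected and birational to a manifold with torsion canonical bundle. Thus $\kappa(X_k)=0$, and $X_k$ is not uniruled.

*The foliation.* The residual point $y$ defines a holomorphic map $\rho:X_k\to S$. Indeed, in the chart above, its coordinates are the sum of the coordinates of the cycle $\xi_1^+$ minus the corresponding sum for $\xi_1^-$. Since $\sigma_S+\iota^*\sigma_S=0$, we have
$$\sigma|_{X_k}=\rho^*\sigma_S$$
on the reduced locus, hence everywhere.

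The kernel of $\sigma|_{X_k}$ thus has dimension at least $2k$ at every point. Its dimension is at most the codimension of $X_k$, which is $2k$. So $X_k$ is coisotropic, $\rho$ is a submersion, and $\mathcal F=\ker d\rho$ has compact leaves. Finally, $X_k$ is not Lagrangian because $2k+2>2k+1$. ∎

**Proof of Theorem A(2).** Let $C\subset S$ be a smooth curve of positive genus. Put $b=n-r-1$ and
$$X=X_1\times C^{r-2}\times S^b\ \subset\ M=S^{[3]}\times S^{r-2}\times S^b.$$
Then $X$ is non-uniruled and algebraically coisotropic of codimension $r$.

Since $M$ is simply connected, a splitting would give $M=N\times Y$ and $X=L\times Y$, with $\dim Y=2(n-r)=2b+2$. By the usual Bochner principle, the projector onto $T_Y$ is parallel for a product hyperkähler metric. So $T_Y$ is the sum of the tangent bundles of some of the displayed irreducible factors of $M$. Only the last $b$ factors are tangent to $X$. Hence $\dim Y\le2b$, a contradiction. ∎

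**Remark.** The fourfold $X_1$ is the blow-up of $\bar S\times S$ along the graph of $\pi$. Its leaves are the surfaces $\operatorname{Bl}_{\pi(y)}\bar S$. They are all birational, but they vary in moduli because $\operatorname{Aut}(\bar S)$ is countable. In particular, the isotriviality in [AC3, Theorem 1.8], for leaves that merely have good minimal models, must be understood birationally.

## 3. A Bochner principle along coisotropic submanifolds

### 3.1. Setting

In this section $(M,g,I,J,K)$ is any connected hyperkähler manifold of complex dimension $2n$, with $\sigma=\omega_J+\sqrt{-1}\,\omega_K$. Let $X\subset(M,I)$ be a compact coisotropic submanifold of codimension $r$, with $0<r<n$. Put $m=n-r$.

Let $E=TM|_X$ and $T=TX$ be the real tangent bundles, and let $\nu=T^\perp$. The $\sigma$-orthogonal of $T$ is $F=J\nu$, the real bundle underlying $\mathcal F$. Let $H$ be the orthogonal complement of $F$ in $T$. Then $H$ is invariant under $I,J,K$, and
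$$T=H\oplus F,\qquad JT=H\oplus\nu=F^\perp,\qquad T\cap JT=H,\qquad T+JT=E.\tag{1}$$

Types refer to $I$, and real tensors are extended complex multilinearly. The operator $J$ exchanges $E^{1,0}$ and $E^{0,1}$.

We write $\nabla$ for the Levi-Civita connection **of $M$**, $R$ for its curvature, and $\mathrm{II}$ for the second fundamental form of $X$. The endomorphisms $R(x,y)$ are skew and commute with $I,J,K$, and
$$R(Ix,Iy)=R(Jx,Jy)=R(x,y).\tag{2}$$
In particular, $R$ has type $(1,1)$, and $R(b,Jc)=R(c,Jb)$. The same statements hold for all the derivatives $(\nabla^kR)(v_1,\dots,v_k;x,y)$, where $v_1$ denotes the outermost derivative.

The metric $g$ is Kähler–Einstein, so it is real analytic in holomorphic coordinates. We use two standard facts [KN, Theorems II.10.8 and III.9.2]:

- For a real analytic connection, the local holonomy group equals the restricted holonomy group.
- The Lie algebra of the restricted holonomy group $\operatorname{Hol}^0_x(M)$ is spanned by the endomorphisms $(\nabla^kR)(v_1,\dots,v_k;v,w)$ at $x$, for $k\ge0$.

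A *tensor* means a smooth section over $X$ of some $E^{\otimes a}$ or of its complexification. We identify $E$ with $E^*$ by $g$. A multilinear form defined on subbundles is extended by zero on their orthogonal complements. In particular, a tensor-valued differential form on $X$, such as $\nabla s$, is again a tensor.

A slot of a tensor *lies in* a subbundle $V\subset E$ if the tensor vanishes whenever a vector of $V^\perp$ is inserted in that slot. A tensor $s$ is *$H$-parallel* if $\nabla_hs=0$ for all $h\in H$. It is *parallel along $X$* if $\nabla_ts=0$ for all $t\in T$.

### 3.2. $H$-parallel tensors

The first lemma uses the vanishing of the trace of $R$ over a quaternionic subspace, as in Verbitsky's theory of hyperholomorphic bundles [V].

**Lemma 3.1.** *If $\nabla_{\bar h}s=0$ for all $h\in H^{1,0}$, then $s$ is $H$-parallel. In particular, holomorphic sections of tensor bundles of $T_M|_X$ are $H$-parallel.*

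*Proof.* Write $\omega=\omega_I|_X=\omega_F+\omega_H$. The form $\sigma|_X$ has kernel $F$, and $H$ is quaternionic. So $\Omega=\omega_H^{2m}/(2m)!$ is a constant multiple of $(\sigma\wedge\bar\sigma)^m|_X$, and is closed. Hence
$$\Theta:=\frac{\omega^{r+2m-1}}{(r+2m-1)!}-\frac{\omega^{r-1}}{(r-1)!}\wedge\Omega=\frac{\omega_F^r}{r!}\wedge\frac{\omega_H^{2m-1}}{(2m-1)!}$$
is closed.

Let $(e_i)$ be a real orthonormal basis of $H$ and $(h_j)$ a unitary basis of $H^{1,0}$. For every $2$-form $\theta$ on $X$,
$$\theta\wedge\Theta=\tfrac12\sum_i\theta(e_i,Ie_i)\,dV=-\sqrt{-1}\sum_j\theta(h_j,\bar h_j)\,dV.$$
By (2), $\sum R(e_i,Ie_i)=-\sum R(Je_i,IJe_i)$. Since $(Je_i)$ is also an orthonormal basis of $H$, this trace vanishes.

Let $\alpha=(\nabla s,s)$, using the Hermitian product. Then
$$d\alpha(h,\bar h)=(R(h,\bar h)\cdot s,s)+|\nabla_{\bar h}s|^2-|\nabla_hs|^2.$$
Stokes' theorem gives $\int_Xd\alpha\wedge\Theta=0$, that is,
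$$\int_X\sum_j|\nabla_{h_j}s|^2\,dV=\int_X\sum_j|\nabla_{\bar h_j}s|^2\,dV.$$
The lemma follows. ∎

**Lemma 3.2.**

1. *A $\bar\partial$-closed tensor-valued $(0,1)$-form $\beta$ on $X$ that vanishes on $H$ is $H$-parallel.*
2. *If $s$ is $H$-parallel, then so is $\nabla s$.*

Here $\bar\partial$ is the $(0,1)$-part of the exterior covariant derivative.

*Proof.* (1) In its form slot, $\beta$ vanishes on $E^{1,0}$ and on $(F^\perp)^{0,1}=JT^{1,0}$. For $t\in T^{1,0}$, the operator $\nabla_{\bar t}$ preserves the holomorphic subbundle $T^{1,0}$, hence also $JT^{1,0}$. So $\nabla_{\bar t}\beta$ again vanishes on $E^{1,0}$ and $(F^\perp)^{0,1}$.

For $h\in H^{1,0}$ and $f\in F^{1,0}$, closedness now gives
$$(\nabla_{\bar h}\beta)(\bar f)=(\nabla_{\bar f}\beta)(\bar h)=0.$$
Thus $\nabla_{\bar h}\beta=0$, and Lemma 3.1 applies.

(2) Since $R$ has type $(1,1)$, the forms $\nabla^{0,1}s$ and $\nabla^{0,1}\bar s$ are $\bar\partial$-closed. Apply (1) to both. ∎

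### 3.3. Splitting off a Lagrangian part

**Proposition 3.3.** *There is an $I$-invariant subbundle $F_0\subset F$ with the following properties. Put*
$$E_0=F_0\oplus JF_0,\qquad E_1=E_0^\perp,\qquad T_1=T\cap E_1,$$
*so that $T=F_0\oplus T_1$ and $H\subset T_1$.*

* *(i) If a slot of an $H$-parallel tensor lies in $F$, then it lies in $F_0$.*
* *(ii) Every $H$-parallel tensor $s$ satisfies $\nabla_ts=0$ for all $t\in T_1$.*
* *(iii) The orthogonal projector $p$ onto $F_0$ is $H$-parallel, and $\mathrm{II}(F_0,T_1)=0$.*
* *(iv) The subbundles $E_0$ and $E_1$ are parallel along $X$.*

*Proof.* Let $\mathcal S$ be the set of $H$-parallel, symmetric, positive semidefinite endomorphisms of $E$ with image in $F$. It is closed under sums. Let $\ell$ be the largest rank attained at any point by any element of $\mathcal S$. Choose $Q\in\mathcal S$ attaining it, and let $U\neq\emptyset$ be the open set where $Q$ has rank $\ell$. On $U$, put $F_0=\operatorname{im}Q$.

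*Step 1: (i)–(iii) hold on $U$.* For $Q'\in\mathcal S$ we have $\operatorname{im}(Q+Q')=\operatorname{im}Q+\operatorname{im}Q'$. By maximality, $\operatorname{im}Q'\subset F_0$ on $U$. Taking $Q'=IQI^{-1}$ shows that $F_0$ is $I$-invariant.

A real $H$-parallel tensor with a slot in $F$ can be viewed as a map $s:E^{\otimes a}\to E$ with image in $F$. Then $ss^*\in\mathcal S$ has the same image. This proves (i) on $U$; for complex tensors, take real and imaginary parts.

If $s$ is $H$-parallel, then so is $\nabla s$, by Lemma 3.2. Its derivative slot lies in $F$, hence in $F_0$. This proves (ii) on $U$.

These conclusions, and Lemma 3.2(2), also hold for $H$-parallel tensors defined only on $U$. To see this, let $\delta$ be the $\ell$-th elementary symmetric function of the eigenvalues of $Q$. Then $d\delta(H)=0$ and $U=\{\delta>0\}$. Multiply the tensor by $\chi(\delta)$, where the smooth function $\chi$ vanishes near $0$ and equals $1$ near a prescribed positive value. The result extends by zero to an $H$-parallel tensor on $X$.

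The projector $p$ is $H$-parallel on $U$, because $Q$ is $H$-parallel of constant rank there. By (ii), $\nabla_t$ preserves $F_0$ for $t\in T_1$. This gives (iii).

*Step 2: (iv) holds on $U$.* Since $J$ is parallel, it remains to show that
$$b(f,f')=\operatorname{pr}_{E_1}\nabla_ff'=\operatorname{pr}_{E_1}\big((\nabla_fp)f'\big)$$
vanishes for sections $f,f'$ of $F_0$. By Lemma 3.2(2), $b$ is an $H$-parallel tensor. Let $t$ be a section of $T_1$. As $Jf'$ is normal to $X$,
$$g(\nabla_ff',Jt)=-g(\nabla_f(Jf'),t)=g(Jf',\mathrm{II}(f,t))=0.$$
We have the orthogonal decomposition $E_1=(F\cap E_1)\oplus JT_1$, so $b$ takes values in $F\cap E_1$. By (i) it also takes values in $F_0$. Hence $b=0$.

*Step 3: one can choose $Q$ with $U=X$.* The connection on $E$ is real analytic. So the restriction of $E_0$ to a small ball in $U$ extends to a parallel quaternionic subbundle over the universal cover of $X$. By analytic continuation, this extension is orthogonal to $H$ and stable under $\operatorname{pr}_F$.

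The sum of its translates by deck transformations descends to a parallel subbundle $E'\subset E$ with the same properties. Thus $E'=F'\oplus JF'$, where $F'=E'\cap F=E'\cap T$ has constant rank at least $\ell$.

The projector $\operatorname{pr}_\nu$ preserves $E'$ and $E'^\perp$. For sections $h$ of $H$ and $f$ of $F'$, we get
$$\mathrm{II}(h,f)=\operatorname{pr}_\nu\nabla_hf=\operatorname{pr}_\nu\nabla_fh\in E'\cap E'^\perp=0.$$
Hence $\nabla_hf\in E'\cap T=F'$. So the projector onto $F'$ belongs to $\mathcal S$ and has rank $\ell$ everywhere. Take it as $Q$ and apply Steps 1 and 2. ∎

### 3.4. From $X$ to the holonomy of $M$

Let $s$ be a real tensor that is parallel along $X$. For arguments in $E$, put
$$C_k(v_1,\dots,v_k;x,y)=(\nabla^kR)(v_1,\dots,v_k;x,y)\cdot s,$$
where endomorphisms act on tensors as derivations. If all the $C_k$ vanish, then $s$ is fixed by the restricted holonomy group of $M$ at each point of $X$. The next lemma isolates the first obstruction.

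**Lemma 3.4.** *Let $k\ge0$, and assume that $C_j=0$ on $X$ for all $j<k$. Define a tensor-valued $(0,1)$-form on $X$ by*
$$\beta(\bar t)(a_1,\dots,a_k,b)=C_k(a_1,\dots,a_k;b,\bar t),\qquad t\in T^{1,0},\quad a_i,b\in E^{1,0}.$$
*Then $\beta$ is $H$-parallel and vanishes on $T_1^{0,1}$. If $\beta=0$, then $C_k=0$.*

*Proof.* Since $s$ is parallel along $X$,
$$\nabla_tC_j=C_{j+1}(t,\dots)\qquad(t\in T).\tag{3}$$

Exchange two adjacent derivative slots of $\nabla^lR$. By the Ricci identity and the Leibniz rule, its value changes by a sum of values of the $\nabla^jR$ with $j\le l-2$ and of commutators of such values. For $l\le k+1$, all these terms annihilate $s$. So $C_k$ and $C_{k+1}$ are symmetric in their derivative slots.

By the second Bianchi identity and the type of $R$, the expression
$$C_{k+1}(a_1,\dots,a_k,\bar t';b,\bar t)$$
is symmetric in $\bar t,\bar t'$. Together with (3), this gives $\bar\partial\beta=0$.

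We now show that $\beta$ vanishes on $H$, and that $\beta=0$ implies $C_k=0$.

*Case $k=0$.* The form $C_0$ vanishes on $T\times T$, since $s$ is parallel along $X$. By (2) it vanishes on $JT\times JT$. By (1), $C_0(\cdot,H)=0$. If $\beta=0$, then $C_0(\cdot,T)=0$, because $C_0$ is real of type $(1,1)$. Then (1) and (2) give $C_0=0$.

*Case $k\ge1$.* By (3) and symmetry, $C_k$ vanishes whenever a derivative argument is tangent to $X$. Let $a,b,c\in E^{1,0}$. The second Bianchi identity and (2) give two facts:

- $C_k(\dots,a;b,Jc)$ is symmetric in $a,b,c$, so it vanishes for $c\in T^{1,0}$.
- $C_k(\dots,\bar a;b,\bar c)$ is symmetric in $\bar a,\bar c$, so it vanishes for $c\in T^{1,0}$.

Since $H^{0,1}\subset JT^{1,0}$, the first fact shows that $\beta$ vanishes on $H$.

We have $E^{0,1}=JT^{1,0}+T^{0,1}$. So the two facts show that $C_k$ vanishes whenever both types occur among its derivative arguments. If $\beta=0$, the first fact shows that $C_k$ also vanishes when all derivative arguments have type $(1,0)$. Conjugation handles type $(0,1)$, so $C_k=0$.

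In both cases, Lemma 3.2(1) shows that $\beta$ is $H$-parallel. Its form slot lies in $F$, hence in $F_0$ by Proposition 3.3(i). ∎

**Theorem 3.5.** *Let $x\in X$.*

1. *The group $\operatorname{Hol}_x^0(M)$ preserves $E_{0,x}$ and $E_{1,x}$.*
2. *It fixes the value at $x$ of every section of $E_1^{\otimes a}$ that is parallel along $X$.*

*Proof.* (1) Let $s=P$ be the orthogonal projector onto $E_0$. We prove $C_k=0$ by induction on $k$. Assume that $C_j=0$ for $j<k$. By Lemma 3.4, it suffices to prove $\beta=0$.

For arguments of type $(1,0)$, put
$$\psi_k(a_1,\dots,a_k,b,c,d,e)=g\big((\nabla^kR)(a_1,\dots,a_k;b,Jc)\,d,\ Je\big).$$
These are the totally symmetric tensors familiar from Rozansky–Witten theory (compare [Ka]). Indeed, $\psi_0$ is symmetric by (2), the first Bianchi identity and the pair symmetry of $R$. The arguments $a_i$ commute because $R$ has type $(1,1)$. The second Bianchi identity exchanges $a_k$ and $b$.

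Put $N_0=(JF_0)^{1,0}$, so that $JN_0=F_0^{0,1}$. Let $D$ be the restriction of $\psi_k$ to
$$(E^{1,0})^{k+1}\times N_0\times E_0^{1,0}\times E_1^{1,0}.$$
For such arguments, write $\Lambda=(\nabla^kR)(a_1,\dots,a_k;b,Jc)$. Then
$$\beta(Jc)(a_1,\dots,a_k,b)=[\Lambda,P],\qquad D(a_1,\dots,a_k,b,c,d,e)=g([\Lambda,P]d,Je).$$
Thus $D$ is $H$-parallel.

If $D=0$, then $\Lambda$ preserves $E_0^{1,0}$. Since $\Lambda$ is skew and commutes with $J$, it then commutes with $P$. So $\beta$ vanishes on $F_0^{0,1}$ as well as on $T_1^{0,1}$. It therefore suffices to prove $D=0$.

**Claim.** $D(\dots,t)=0$ for all $t\in T_1^{1,0}$.

*Proof of the Claim for $k\ge1$.* Let $u$ be the restriction of $\psi_{k-1}$ to $(E^{1,0})^{k+1}\times N_0\times E_0^{1,0}$. These subbundles are parallel in the directions of $T_1$. By the symmetry of $\psi_k$,
$$\nabla_tu=D(\dots,t)\qquad(t\in T_1^{1,0}).$$
Let $\Phi$ be the tensor-valued $(1,0)$-form $t\mapsto D(\dots,t)$ on $X$. It equals $\nabla^{1,0}u$ on $T_1$ and vanishes on $F_0$.

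Choose a unitary basis $(t_j)$ of $T^{1,0}$ adapted to $T=F_0\oplus T_1$. Since $\mathrm{II}(\bar t_j,t_j)=0$,
$$(\nabla^{1,0})^*\Phi=-\sum_j(\nabla_{\bar t_j}D)(\dots,t_j).$$
The terms with $t_j\in T_1^{1,0}$ vanish by Proposition 3.3(ii). The other terms vanish because the last slot of $D$ lies in the parallel subbundle $E_1$. Integration by parts gives
$$\|\Phi\|_{L^2}^2=(\nabla^{1,0}u,\Phi)_{L^2}=0.$$

*Proof of the Claim for $k=0$.* For $t\in T_1$ and $f\in F_0$,
$$R(t,f)\cdot p=(\nabla_t(\nabla p))(f)-(\nabla_f(\nabla p))(t).$$
The first term vanishes by Lemma 3.2(2) and Proposition 3.3(ii). The second vanishes because the derivative slot of $\nabla p$ lies in the parallel subbundle $E_0$. So $R(t,f)$ preserves $F_0$.

For $f',f''\in F_0$,
$$g(R(t,f)f',f'')=g(R(f',f'')t,f)=0,$$
because $E_1$ is parallel along $X$. Hence $R(t,f)$ annihilates $F_0$, and therefore $E_0$. By the symmetry of $\psi_0$,
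$$D(b,c,d,t)=g(R(t,Jc)d,Jb)=0.$$
This proves the Claim.

Now consider the $H$-parallel tensor $(\dots,y)\mapsto D(\dots,Jy)$. It vanishes for $y\in E_0$ by definition, and hence for all $y\in JT=F^\perp$ by the Claim. So its last slot lies in $F\cap E_1$. By Proposition 3.3(i), the slot also lies in $F_0$. Thus $D=0$, which proves (1).

(2) By (1) and the local de Rham theorem, near each point $x\in X$ the manifold $M$ is a Riemannian product with tangent factors $E_{0,x}$ and $E_{1,x}$. Hence $(\nabla^kR)(\dots;\cdot,y)$ annihilates $E_1$ whenever $y\in E_0$.

Let $s$ be a section of $E_1^{\otimes a}$ that is parallel along $X$. We may assume that $s$ is real. If $C_j=0$ for $j<k$, then $\beta$ vanishes on $F_0^{0,1}$ by what we just said, and on $T_1^{0,1}$ by Lemma 3.4. So $C_k=0$. By induction, all the $C_k$ vanish. ∎

### 3.5. Consequences

**Proof of Theorem D.** We may assume $X\neq M$. Choose a hyperkähler metric. Its holonomy group $\mathrm{Sp}(n)$ is connected and acts irreducibly. Since $0\ne H\subset E_1$, Theorem 3.5(1) gives $E_0=0$ and $T_1=T$.

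A holomorphic section of $T_M^{\otimes a}|_X$ is then parallel along $X$, by Lemma 3.1 and Proposition 3.3(ii). By Theorem 3.5(2), it extends to a parallel, hence holomorphic, tensor on $M$. Restriction is injective because holomorphic tensors on $M$ are parallel. Finally, $\mathcal End(T_M)\cong T_M^{\otimes2}$ and $T_M$ is simple, so $T_M|_X$ is simple. ∎

For reducible $M$ we need the following statement.

**Corollary 3.6.** *In the setting of §3.1, suppose that $\mathcal F$ has a holomorphic complement in $T_X$. Then it has a holomorphic complement $\mathcal W$ that is parallel along $X$ and whose fibres are invariant under the restricted holonomy of $M$.*

*Proof.* The projector $\operatorname{pr}_{E_1}$ is parallel and complex linear, hence holomorphic. It changes each vector of $T$ by an element of $F_0$. So it maps the given complement to a holomorphic complement $\mathcal W\subset T_1$.

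The form $\sigma$ is nondegenerate on $\mathcal W$. Let $\Pi$ be the projector of $E$ onto $\mathcal W$ along its $\sigma$-orthogonal. It is holomorphic, hence $H$-parallel, hence parallel in the directions of $T_1$.

Let $f\in F_0$, and let $w$ be a section of $\mathcal W$. By Proposition 3.3(iii) and (iv), $\nabla_fw\in T_1$. Therefore
$$(\nabla_f\Pi)w=(1-\Pi)\nabla_fw\ \in\ T_1\cap\ker\Pi=F\cap E_1.$$
The tensor $(\nabla\Pi)\circ\Pi$ is $H$-parallel by Lemma 3.2(2), and it takes values in $F\cap E_1$. By Proposition 3.3(i) it vanishes. So $\mathcal W$ is parallel along $X$. Apply Theorem 3.5(2) to the orthogonal projector onto $\mathcal W$. ∎

## 4. From a complement to a product

We return to projective $M$ and algebraically coisotropic $X$. Theorems B and C are trivial for $r=0$ and $r=n$, so from now on $0<r<n$.

**Proof of (a)⇔(b) in Theorem B.** If $(M,X)$ splits, there is a holomorphic retraction $T_X\to\mathcal F$ on a finite étale cover of $X$. Averaging over the sheets gives one on $X$. So (a) implies (b).

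Assume (b). By the Beauville–Bogomolov theorem [B], we may pass to a finite étale cover, replace $X$ by a component of its preimage, and assume
$$M=A\times M_1\times\dots\times M_l.$$
Here $A$ is an abelian variety with Lie algebra $\mathfrak a$, and the $M_i$ are irreducible hyperkähler. By the Künneth formula, $\sigma=\sigma_A+\sum\sigma_i$. Choose a product hyperkähler metric compatible with $\sigma$, using a Darboux basis on $A$ and suitably scaled Ricci-flat metrics on the $M_i$. Its holonomy group is the product of the compact symplectic groups of the $M_i$.

By Corollary 3.6, $\mathcal F$ has a complement of the form
$$\mathcal W=(W\oplus T_{Y_1})|_X,$$
where $W\subset\mathfrak a$ is a complex subspace and $Y_1$ is the product of some of the $M_i$. Let $N_1$ be the product of the remaining $M_i$. Since $X$ is compact and tangent to $W\oplus T_{Y_1}$, it is a union of fibres $\{\ast\}\times Y_1$ and is invariant under translation by $\exp W$.

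The subgroup $\exp W$ need not be closed, so we first replace it by an abelian subvariety.

Let $G\subset A$ be the identity component of the stabiliser of $X$. It is an abelian subvariety whose Lie algebra $\mathfrak g$ contains $W$. Put
$$\mathfrak c=\{v\in\mathfrak g:\sigma_A(v,W)=0\}.$$
Since $\sigma_A$ is nondegenerate on $W$, we have $\mathfrak g=W\oplus\mathfrak c$. Moreover, $\mathfrak g\cap\mathcal F_x=\mathfrak c$ for every $x\in X$.

The orbits of $\exp\mathfrak c$ on $X$ lie in leaves. The leaves are compact, so the orbits of the closure of $\exp\mathfrak c$ also lie in leaves. The Lie algebra of this closure is therefore contained in $\mathfrak g\cap\mathcal F_x=\mathfrak c$. Hence $\exp\mathfrak c$ is an abelian subvariety.

By Poincaré reducibility, there is an abelian subvariety $G'\subset G$ whose Lie algebra satisfies $\mathfrak g=\mathfrak g'\oplus\mathfrak c$. Then $\mathfrak g'\oplus T_{Y_1}$ is again a complement to $\mathcal F$. In particular, $\sigma_A$ is nondegenerate on $\mathfrak g'$.

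Next we choose a complement to $G'$ in $A$. Let $\mathfrak a_0\subset\mathfrak a$ be the span of the projections of all the spaces $\mathcal F_x$. For $x$ running through one leaf $Z$, the corresponding span is the Lie algebra of the image of $\operatorname{Alb}(Z)\to A$. So $\mathfrak a_0$ is the Lie algebra of an abelian subvariety $A_0$.

Since $\sigma(\mathcal F,T_X)=0$, we have $\sigma_A(\mathfrak a_0,\mathfrak g')=0$, and hence $\mathfrak a_0\cap\mathfrak g'=0$. Choose an abelian subvariety $A'\supset A_0$ such that $A'\times G'\to A$ is an isogeny. Put
$$N=A'\times N_1,\qquad Y=G'\times Y_1.$$

A component of the preimage of $X$ in $N\times Y$ has the form $L\times Y$. The manifold $Y$ is symplectic of dimension $2(n-r)$, so $\dim N=2r$ and $\dim L=r$. By the choice of $A'$, the characteristic foliation is tangent to $N$. It therefore equals $T_L$.

Finally, $T_L$ is isotropic, and $\sigma$ pairs it perfectly with the normal bundle of $L\times Y$, which is $T_N/T_L$. So the parallel form $\sigma|_N$ is nondegenerate, and $L$ is Lagrangian. Thus $(M,X)$ splits. ∎

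## 5. The family of leaves

We now use the method of Hwang and Viehweg. By their holomorphic Reeb stability theorem [HV, §2], the leaves are the reduced fibres of a morphism $f:X\to B$ onto a normal projective variety. Locally, $B$ is the quotient of a transversal by the finite holonomy group of a leaf.

This group preserves the symplectic form on the transversal. So it acts freely in codimension one and preserves the volume form. Let $B^\circ\subset B$ be the open set of leaves with trivial holonomy, and put $X^\circ=f^{-1}(B^\circ)$. We obtain the following facts (see [AC3, Proposition 2.2]):

- $f:X^\circ\to B^\circ$ is a smooth projective morphism of smooth varieties.
- The complements of $B^\circ$ in $B$ and of $X^\circ$ in $X$ have codimension at least two.
- $B$ has canonical singularities and trivial canonical divisor. Hence the logarithmic Kodaira dimension $\bar\kappa(B^\circ)$ is $0$.

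**Lemma 5.1.** *Suppose that some fibre over $B^\circ$ is not uniruled. Suppose also that the fibres over a non-meagre subset of $B^\circ$, for the Euclidean topology, are isomorphic to one manifold $Z$. Then $\mathcal F$ has a holomorphic complement in $T_X$.*

*Proof.* Uniruledness is invariant in smooth projective families [Ko, IV.1.10]. So no fibre over $B^\circ$ is uniruled.

*Step 1: the family is locally trivial over $B^\circ$.* Fix an ample line bundle $\mathcal L$ on $X$. The Néron–Severi group of $Z$ is countable. So there is an ample line bundle $\mathcal L_0$ on $Z$ such that, for a non-meagre set of $b$, some isomorphism $\varphi:Z\to X_b$ makes $\varphi^*\mathcal L$ numerically equivalent to $\mathcal L_0$.

Such pairs $(b,\varphi)$ form a scheme of finite type, because their graphs have a fixed Hilbert polynomial. Its image in $B^\circ$ is constructible and non-meagre, so it contains a dense Zariski open set.

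Given any $b\in B^\circ$, we can thus find a smooth pointed curve $(\Delta,0)\to(B^\circ,b)$ over whose punctured part the family is isomorphic to $Z\times(\Delta\smallsetminus0)$. The pullback of $\mathcal L$ extends to $Z\times\Delta$. Its numerical class on the fibres is constant, so the extension is relatively ample.

The Matsusaka–Mumford theorem [MM, Theorem 2] states that an isomorphism between the generic fibres of two smooth polarised families over a discrete valuation ring specialises to an isomorphism when the special fibres are not ruled. Hence $X_b\cong Z$. A smooth proper family with isomorphic fibres is locally analytically trivial [FG].

*Step 2: canonical lifts of tangent vectors.* Fix a Kähler form $\omega$ on $X$, and consider
$$\lambda_b:H^0(X_b,T_{X_b})\to H^{0,1}(X_b),\qquad\xi\mapsto[\iota_\xi\omega].$$
This map is injective. Indeed, suppose $\lambda_b(\xi)=0$. For every holomorphic $1$-form $\alpha$ on $X_b$, we have $\int_{X_b}\alpha\wedge\iota_\xi\omega\wedge\omega^{r-1}=0$, so the constant $\alpha(\xi)$ vanishes. Hence $\xi$ is tangent to the kernel of $\operatorname{Aut}^0(X_b)\to\operatorname{Alb}(X_b)$. This kernel is a linear algebraic group [L]. It is finite because $X_b$ is not uniruled, so $\xi=0$.

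Let $v\in T_bB^\circ$. By Step 1, $v$ lifts to a holomorphic section $\tilde v$ of $T_X|_{X_b}$. The lifts form an affine space under $H^0(X_b,T_{X_b})$. So there is exactly one lift for which
$$[(\iota_{\tilde v}\omega)|_{X_b}]\in H^{0,1}(X_b)$$
is orthogonal to $\operatorname{im}\lambda_b$ for the Hodge inner product. This lift depends linearly on $v$.

It also depends holomorphically on $b$. In a local trivialisation $Z\times V$ over a ball $V$, the class of $\omega|_{Z\times\{b\}}$ is constant. So $\lambda_b$ and the Hodge inner product do not depend on $b$. For a holomorphic vector field $v$ on $V$, the form $\iota_v\omega$ on $Z\times V$ is $\bar\partial$-closed. It therefore defines a holomorphic section of $R^1f_*\mathcal O=H^{0,1}(Z)\otimes\mathcal O_V$. The correction that normalises the lift is a fixed linear function of this section.

The normalised lifts thus define a holomorphic retraction $T_X\to\mathcal F$ on $X^\circ$. By Hartogs' theorem it extends to $X$, and the extension is still a retraction. ∎

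**End of the proof of Theorem B.** Under (b), local holomorphic vector fields on $B^\circ$ lift holomorphically to $X^\circ$. Their flows identify nearby fibres, which gives (c). Conversely, if $X$ is not uniruled, then some fibre over $B^\circ$ is not uniruled. So (c) implies (b) by Lemma 5.1. ∎

For Theorem C we use two published results. The second is the higher-dimensional form of the positivity argument in [HV].

- **Hacon–McKernan–Xu** [HMX, Theorem 1.2]. If one fibre of a smooth projective family over a smooth variety has a good minimal model, then every fibre has one.
- **Taji** [T, Theorem 1.2]. Consider a smooth projective family of manifolds with good minimal models over a smooth quasi-projective variety $V$. If $\bar\kappa(V)\ge0$, then its birational variation is at most $\bar\kappa(V)$.

**Proof of Theorem C.** The fibres over $B^\circ$ have trivial normal bundle in $X$. So if $K_X$ is semiample, their canonical bundles are semiample. Under either hypothesis, the general fibre is therefore its own good minimal model and is not uniruled.

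Since $\bar\kappa(B^\circ)=0$, the two quoted theorems show that $X^\circ\to B^\circ$ has birational variation zero. So the general fibres are all birational to one of them, say $Z$.

We claim that these fibres fall into countably many isomorphism classes. For each such fibre $Z'$, choose a birational map $Z\dashrightarrow Z'$ and an ample line bundle $\mathcal L'$ on $Z'$. Both canonical bundles are nef, so the map is an isomorphism in codimension one [KM, Corollary 3.54]. It therefore identifies line bundles, their spaces of sections, and the groups $H^2(\cdot,\mathbb Z)$. In particular, $c_1(\mathcal L')$ gives an element of the countable group $H^2(Z,\mathbb Z)$.

Suppose that $(Z',\mathcal L')$ and $(Z'',\mathcal L'')$ give the same element. The transform of $\mathcal L''$ on $Z'$ has the same first Chern class as $\mathcal L'$, so it is ample. Then $Z'$ and $Z''$ are the Proj of the same section ring, and are isomorphic. This proves the claim.

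By Baire's theorem, one isomorphism class occurs over a non-meagre subset of $B^\circ$. Lemma 5.1 gives a holomorphic complement to $\mathcal F$, and Theorem B shows that $(M,X)$ splits.

If $M$ is irreducible hyperkähler, it is simply connected and is not a nontrivial product. So $Y$ or $N$ is a point, which means that $X$ is Lagrangian or $X=M$. ∎
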